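# Central values of Hecke L-series at split-CM points: explicit signs, all weights, and a failure of modularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacetti and Hopkins expressed certain central Hecke $L$-values as signed counts of embeddings into quaternion orders, but left the signs undetermined. We show that the signs are explicit Jacobi symbols, and we extend the formula to all odd weights and to composite discriminants and conductors. We also extend Pacetti's non-vanishing theorem from $\mathbb Q(\sqrt{-7})$ to $\mathbb Q(\sqrt{-p})$ for every prime $p\equiv7 \pmod 8$. Finally, for class number one, we show that the signed sums in the formula are not the coefficients of any cusp form of weight $3/2$.

## 1. Introduction

Let $D<-4$ be an odd fundamental discriminant, $\delta=i\sqrt{|D|}$, $K=\mathbb Q(\delta)$, and $\mathcal O$ the ring of integers of $K$. Let $N\equiv3\pmod 4$ be a positive squarefree integer whose prime factors split in $K$, and let $\mathcal N$ be an ideal of norm $N$. For $k\ge0$, let $\psi$ be any of the $h(D)$ Hecke characters of conductor $\mathcal N$ with
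$$\psi((\alpha))=\Big(\frac{\alpha}{\mathcal N}\Big)\alpha^{2k+1}.$$
Its central value is $L(\psi,k+1)$. We write $w_N$ for the number of units of $\mathbb Q(\sqrt{-N})$, $\operatorname{Tr}=\operatorname{Tr}_{K/\mathbb Q}$ and $\mathbf e(x)=e^{2\pi ix}$. Complex powers use the argument in $(-\pi,\pi]$.

### Previous results

A classical formula of Hecke (Lemma 1 below) writes the central value as a sum of $h(D)h(-N)$ CM values of theta series, which change with $N$. For $k=0$, with $|D|$ and $N$ prime, Pacetti [Pa] collected these values into boundedly many classes. Hopkins [Ho] indexed the classes by the maximal orders $R$ of the quaternion algebra ramified at $|D|$ and $\infty$. Her main theorem says that, up to an absolute constant,
$$L(\psi,1)=\frac{\eta(\bar{\mathcal N})\eta(\mathcal O)}{w_N\sqrt N}\sum_{[R]}\sum_{[\mathfrak a]}\Theta_{[\mathfrak a,R],\mathcal N}\;h^\varepsilon_{[\mathfrak a,R]}(-N).\tag{1}$$
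Here $\Theta$ is a normalized theta value, and $h^\varepsilon$ counts embeddings of $\mathbb Z[\frac{1+\sqrt{-N}}2]$ into $R$ with signs. The signs are defined as the signs of the theta values being summed.

To my knowledge, (1) is the best previous result of this kind. Hopkins leaves three problems open:

1. to find an arithmetic formula for the signs;
2. to treat higher weight;
3. to relate $h^\varepsilon$ to the coefficients of a form of half-integral weight, as the unsigned counts are related to a form of weight $3/2$.

Pacetti proved that $L(\psi,1)\ne0$ for $k=0$, $D=-7$ and $N$ prime. For general primes $|D|\equiv7\pmod 8$, non-vanishing is known for the character of the Gross curve [Ro, RV] and for families of its twists by rational integers [CL, KL]. Those results do not cover $\psi$, whose conductor is not stable under conjugation.

### New results

**Theorem 1**, stated in §2, solves the first two problems for all $D$, $\mathcal N$ and $k$ as above. It writes $L(\psi,k+1)$ as a sum over vectors of norm $N$ in finitely many ternary lattices. Each vector is weighted by an explicit product of Jacobi symbols and by a harmonic polynomial from a finite list independent of $\mathcal N$.

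**Theorem 2.** *Let $k=0$, let $-D\equiv7\pmod 8$ be prime, and let $N$ be prime. Then $L(\psi,1)\neq0$ for each of the $h(D)$ characters $\psi$.*

For the third problem take $k=0$ and $h(D)=1$. This is the case in which Hopkins proposes a generating series. Let $\mathcal P$ be the set of split primes $N\equiv 3\pmod 4$, and put
$$H(N)=N^{1/4}|L(\psi_{\mathcal N},1)|.$$
This does not depend on the choice of $\mathcal N$ above $N$. We have $|\eta(\bar{\mathcal N})|=N^{1/4}|\eta(\mathcal O)|$, so for $N>3$ the number $H(N)$ is a constant multiple of $|\sum_R\Theta_Rh_R^\varepsilon(-N)|$.

**Theorem 3.** *Let $h(D)=1$ and $k=0$.*

*(a) The average of $|L(\psi_{\mathcal N},1)|^2$ over $N\in\mathcal P\cap[X,2X]$ tends to infinity with $X$.*

*(b) There do not exist $M\geq1$, a cusp form $\sum c(n)\mathbf e(nz)$ of weight $3/2$ on $\Gamma_1(4M)$, and a periodic function $\gamma:\mathbb Z\to\mathbb C$ such that*
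$$|c(N)+\gamma(N)h(-N)|=H(N)\quad\text{for all large }N\in\mathcal P.$$

By Siegel's formula, the term $\gamma(N)h(-N)$ covers the Eisenstein part of any theta series that counts the embeddings with periodic weights. So the direct analogue of the modularity of the unsigned counts is false, however the overall signs are normalized. We make no claim about other weights, other Eisenstein series, or automorphic forms over $K$.

## 2. The formula

### Lattices

A *lattice* is a projective $\mathcal O$-module $\Lambda$ of rank two with a positive definite unimodular Hermitian form $\langle\,,\rangle$, linear in the first variable. There are finitely many isometry classes, and each isometry group $U(\Lambda)$ is finite. The module $\det\Lambda=\bigwedge_{\mathcal O}^2\Lambda$ carries the unimodular form
$$\langle p\wedge q,x\wedge y\rangle=\langle p,x\rangle\langle q,y\rangle-\langle p,y\rangle\langle q,x\rangle .$$
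The form $E(x,y)=\operatorname{Tr}(\langle x,y\rangle/\delta)$ on $\Lambda$ is alternating and unimodular over $\mathbb Z$. Put
$$R^0_\Lambda=\{v\in\operatorname{End}_{\mathcal O}\Lambda:\ \operatorname{tr}v=0,\ \langle vx,y\rangle=-\langle x,vy\rangle\}.$$
This is a positive definite ternary $\mathbb Z$-lattice under $\det v$, and $v^2=-\det v$. In Hopkins's setting it is the trace-zero part of her order $R$.

### Frames and polynomials

A *frame* is a $\mathbb Z$-basis $e_1,e_2,f_1,f_2$ of $\Lambda$ consisting of vectors of even norm $\langle x,x\rangle$, such that
$$E(e_1,e_2)=E(f_1,f_2)=0,\qquad (E(f_i,e_j))=I,\qquad e_1\wedge e_2\notin2\det\Lambda .$$
By Lemma 2, frames exist, and if $(e,f)$ is a frame then so is $(f,-e)$. Fix these two frames once and for all on one lattice in each class.

Given a frame, use $e_1,e_2$ as a $K$-basis and write $f_j=\sum_iZ_{ij}e_i$. Then $Z$ is symmetric, and $Y=\operatorname{Im}Z=\frac{\sqrt{|D|}}2(\langle e_i,e_j\rangle)^{-1}$ is positive definite. Put
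$$\vartheta_Z(z)=\exp\big(\tfrac\pi2\,z^TY^{-1}z\big)\sum_{x\in\mathbb Z^2}\mathbf e\big(\tfrac12x^TZx+x^Tz\big),$$
$$P_{Z,k}(v)=\big((\partial^TvJ^{-1}\partial)^k\vartheta_Z\big)(0),$$
where $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $\partial=\frac1{2\pi i}\nabla_z$. The polynomial $P_{Z,k}$ on $R^0_\Lambda$ is homogeneous of degree $k$. It is harmonic, because each linear form $v\mapsto x^TvJ^{-1}x$ is isotropic.

### The vectors

Choose integral representatives $\mathfrak a$ of the ideal classes with $\mathfrak a+\bar{\mathfrak a}=\mathcal O$ and with norm $a$ prime to $2DN$. Call $\Lambda$ *admissible for* $\mathfrak a$ if $\mathfrak a^2\mathcal N\det\Lambda$ has a generator $\nu$.

In that case, let $S(\mathfrak a,\nu)$ be the set of $v\in R^0_\Lambda$ such that $\det v=N$, $\frac{1+v}2\in\operatorname{End}_{\mathcal O}\Lambda$, and
$$a\langle vx,y\rangle\equiv\langle\nu,x\wedge y\rangle\pmod\delta\qquad\text{for all }x,y\in\Lambda.\tag{2}$$

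Of the two fixed frames, use one with $e_1\wedge e_2\not\equiv\nu \pmod{2\det\Lambda}$. At least one qualifies, by Lemma 2. Write $\nu=\nu_0\,e_1\wedge e_2$ with $\nu_0\in K$.

### The signs

For $v\in S(\mathfrak a,\nu)$ put
$$\Phi(x,y)=\frac1D\operatorname{Tr}\big(\langle\nu,x\wedge y\rangle-a\langle vx,y\rangle\big),$$
$$m=\Phi(e_1,e_2),\qquad m'=\Phi(f_1,f_2),$$
$$r=\tfrac12\Phi(e_2,f_1),\qquad s=\Phi(f_1,e_1),\qquad t=\tfrac12\Phi(f_2,e_1).$$
We shall show that these five numbers are integers, that $m$ is odd, and that $m \bmod 4$ does not depend on $v$. Since $S(\mathfrak a,-\nu)=-S(\mathfrak a,\nu)$, we may choose the sign of $\nu$ so that $m\equiv1\pmod4$, and we do so.

Let $F=rx_1^2+sx_1x_2+tx_2^2$ and $g=\gcd(m,r,s,t)$. We shall see that $g^2\mid m$ and that $F/g$ represents an integer $\rho$ prime to $m$. Define
$$\varepsilon(v)=\varepsilon_\infty\Big(\frac{\rho}{|m|/g^2}\Big)\Big(\frac{-m'}{g}\Big),\tag{3}$$
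where $\varepsilon_\infty=-1$ if $m<0$ and $\operatorname{Im}\nu_0\le0$, and $\varepsilon_\infty=1$ otherwise.

**Theorem 1.** *For all $D$, $\mathcal N$, $k$ and $\psi$ as in §1,*
$$L(\psi,k+1)=\frac{4\pi^{k+1}|D|^{k/2}}{k!\,N^{k+1/2}}\sum_{\mathfrak a}\frac{\psi(\bar{\mathfrak a})}{a^{2k+1}}\sum_{\Lambda}\frac{(-\nu_0)^{k+1/2}}{|U(\Lambda)|}\sum_{v\in S(\mathfrak a,\nu)}\varepsilon(v)\,P_{Z,k}(v),$$
*where $\Lambda$ runs over the classes admissible for $\mathfrak a$.*

*If $k=0$ and $|D|$ and $N$ are prime, then on each class with non-zero theta value, Hopkins's signs equal $\varepsilon(v)$ up to one common sign.*

When $|D|$ is prime, condition (2) merely selects one of $\pm v$. Indeed, its two sides are alternating forms on the plane $\Lambda/\delta\Lambda$ with the same non-zero determinant. So the inner sum runs over embeddings of $\mathbb Z[\frac{1+\sqrt{-N}}2]$ up to complex conjugation, as in (1).

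### Example: $D=-7$

Hermite's bound in rank four gives every lattice a non-zero vector of norm at most $\sqrt{7/2}<2$. Hence $\mathcal O^2$ is the only class, and $|U(\mathcal O^2)|=8$. With $\omega=\frac{1+\delta}2$ and the standard basis $u_1,u_2$, take $e_i=\bar\omega u_i$ and $f_i=\omega u_i$.

Take $\mathfrak a=\mathcal O$ and write $\mathcal N=(x+y\delta)$ with $x,y\in\mathbb Z$ and $x+y\equiv1\pmod4$. Then $\nu_0=(x+y\delta)(\delta-3)/8$. The vectors are
$$v=\begin{pmatrix}-s\delta&-A+B\delta\\A+B\delta&s\delta\end{pmatrix},\qquad A^2+7B^2+7s^2=N,$$
with $A,B,s\in\mathbb Z$, $s$ odd and $A\equiv x\pmod 7$. One finds
$$m,m'=\frac{4A+3x}7\pm y,\qquad 2r,2t=\frac{3A+4x}7\pm B .$$
For $k=0$, Theorem 1 reads
$$L(\psi,1)=\frac{\pi\sqrt{-\nu_0}}{\sqrt N}\Big(\sum_{n\in\mathbb Z}e^{\pi in^2(\delta-3)/4}\Big)^2\cdot\frac12\sum_v\varepsilon(v).$$
Evaluating (3) reproduces Hopkins's numerical values, up to her normalizing sign:

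| $N$ | 11 | 23 | 71 | 107 | 151 | 179 | 191 |
|---|---|---|---|---|---|---|---|
| $(x,y)$ | (2,−1) | (4,1) | (8,1) | (10,−1) | (12,1) | (2,−5) | (4,5) |
| $\frac12\sum\varepsilon(v)$ | 1 | 1 | 3 | 3 | 1 | −3 | 5 |
| $h^\varepsilon$ in [Ho] | −1 | −1 | −3 | −3 | −1 | −3 | −5 |

## 3. Proof of Theorem 1

### 3.1. Hecke's formula

Write $\mathfrak a\mathcal N=\mathbb ZaN+\mathbb Z\frac{b+\delta}2$ and $\tau_{\mathfrak a}=\frac{-b+\delta}{2aN}$. Then
$$\mathbb Z+\mathbb Z\tau_{\mathfrak a}=(\mathfrak a\mathcal N)^{-1},\qquad \mathbb Z+\mathbb ZN\tau_{\mathfrak a}=\mathfrak a^{-1}.\tag{4}$$
Let $Q$ run over the $SL_2(\mathbb Z)$-classes of even positive definite $2\times2$ matrices of determinant $N$. Put $\Theta_Q(\tau)=\sum_{x\in\mathbb Z^2}\mathbf e(\tau\,x^TQx/2)$.

**Lemma 1.**
$$L(\psi,k+1)=\frac{2\pi}{w_N\sqrt N}\,\frac{(-\pi\sqrt{|D|})^k}{k!\,N^k}\sum_{\mathfrak a}\frac{\psi(\bar{\mathfrak a})}{a^{2k+1}}\sum_Q\big((\partial^TQ\partial)^k\vartheta_{\tau_{\mathfrak a}Q}\big)(0).$$

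*Proof.* Put $y=\operatorname{Im}\tau$, $\lambda=cN\tau+d$ and
$$G(\tau,s)=\frac12\sum_{(c,d)\ne(0,0)}\Big(\frac dN\Big)\lambda^{-1}|\lambda|^{-2s}y^s .$$
Hecke [He] proved that $G$ continues analytically in $s$ and that $G(\tau,0)=\frac{2\pi}{w_N\sqrt N}\sum_Q\Theta_Q(\tau)$.

Let $\mathscr D^k$ be the composite of the Maass operators $\frac1{2\pi i}\frac{\partial}{\partial\tau}-\frac{\kappa}{4\pi y}$ for $\kappa=1,3,\dots,2k-1$. Termwise differentiation gives
$$\mathscr D^kG(\tau,s)=\frac{(s+1)\cdots(s+k)}{(-4\pi y)^k}\,\frac{y^s}2\sum_{c,d}\Big(\frac dN\Big)\frac{\bar\lambda^{2k+1}}{|\lambda|^{2(s+k+1)}}.$$
At $\tau=\tau_{\mathfrak a}$, by (4), $\bar\lambda\bar{\mathfrak a}$ runs twice over the integral ideals in the class of $\bar{\mathfrak a}$. Also $\bar\lambda\equiv d \pmod{\mathcal N}$. Hence
$$L(\psi,k+1)=\frac{2\pi}{w_N\sqrt N}\sum_{\mathfrak a}\frac{\psi(\bar{\mathfrak a})}{a^{k+1}}\frac{(-4\pi y)^k}{k!}\sum_Q\mathscr D^k\Theta_Q(\tau_{\mathfrak a}),\qquad y=\frac{\sqrt{|D|}}{2aN}.$$

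It remains to show that $\mathscr D^k\Theta_Q(\tau)=2^{-k}((\partial^TQ\partial)^k\vartheta_{\tau Q})(0)$. Let $L_k(x)=\sum_j\binom kj(-x)^j/j!$. Then
$$\mathscr D^k\mathbf e(n\tau)=k!\,(-4\pi y)^{-k}L_k(4\pi ny)\,\mathbf e(n\tau).$$
The substitution $z=(yQ)^{1/2}u$ turns $\partial^TQ\partial$ into $-\Delta_u/(4\pi^2y)$, where $\Delta_u$ is the Laplacian. Expanding in $u_1\pm iu_2$ gives
$$\Delta_u^k\exp\big(\tfrac\pi2u^Tu+2\pi i\,w^Tu\big)\Big|_{u=0}=(2\pi)^kk!\,L_k(2\pi w^Tw).$$
With $w=(yQ)^{1/2}x$, the two series agree term by term. ∎

### 3.2. Lattices modulo 2

Call an $\mathbb F_2$-plane in $\Lambda/2\Lambda$ *even* if all its vectors have even norm. Call it *good* if, in addition, a basis $x,y$ has $x\wedge y\ne0$ in $\det\Lambda/2\det\Lambda$.

**Lemma 2.**

*(a) There are three good planes. They are pairwise complementary and have different values of $x\wedge y$. An even plane complementary to a good plane is good.*

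*(b) Frames exist. If $(e,f)$ is a frame, then so is $(f,-e)$, and $e_1\wedge e_2\not\equiv f_1\wedge f_2\pmod{2\det\Lambda}$.*

*(c) For any frame and any $w\in R^0_\Lambda$, the integer $\operatorname{Tr}\langle we_1,e_2\rangle$ is even.*

*Proof.* The ring $\mathcal O/2$ is $\mathbb F_4$ or $\mathbb F_2\times\mathbb F_2$. Non-degenerate Hermitian forms over it are classified by their rank. So $\Lambda/2\Lambda$ has a basis $u_1,u_2$ with Gram matrix $\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

The norm of $x_1u_1+x_2u_2$ is $\operatorname{Tr}(x_1\bar x_2)$. This vanishes exactly when $x_1,x_2$ are linearly dependent over $\mathbb F_2$. Thus the vectors of even norm are the pure tensors in $\mathcal O/2\otimes\mathbb F_2^2$.

The even planes are therefore the three planes $\lambda\otimes\mathbb F_2^2$ and the three planes $\mathcal O/2\otimes u$. The first kind has $x\wedge y=\lambda^2u_1\wedge u_2$, and the second has $x\wedge y=0$. Squaring is injective on $\mathcal O/2$, and planes of different kinds meet in a line. This proves (a).

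Since $\delta\equiv1\pmod 2$, the form $E\bmod 2$ is the polar form of the norm. So even planes are isotropic for $E$. Choose dual bases of two good planes, and lift them using the surjectivity of $Sp_4(\mathbb Z)\to Sp_4(\mathbb F_2)$. This gives a frame, and the rest of (b) follows from (a).

For (c), after changing the $\mathbb F_2$-basis $u_1,u_2$, we have $e_i\equiv\lambda u_i$. Then $\langle we_1,e_2\rangle\equiv\lambda\bar\lambda w_{11}$. Skewness and $\operatorname{tr}w=0$ give $w_{11}=-\bar w_{22}=\bar w_{11}$. So this element lies in $\mathbb F_2$ and has trace zero. ∎

### 3.3. Binary forms and ternary vectors

The next lemma is a Hermitian analogue of Gauss's correspondence for sums of three squares. It takes the place of the bijections in [Ho].

Fix $\mathfrak a$, and put $\tau=\tau_{\mathfrak a}$ and $\mathfrak n=\mathfrak a^2\mathcal N$. Note that $\mathfrak n+\bar{\mathfrak n}=\mathcal O$. Call an oriented primitive $\mathbb Z$-submodule $X=\mathbb Zp+\mathbb Zq\subset\Lambda$ *special* if:

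- $E(p,q)=0$, so that its Gram matrix $G$ is real;
- $p\wedge q$ generates $\mathfrak n\det\Lambda$;
- $G/a$ is an even integral matrix.

Then $\det G=a^2N$, so $G=a\operatorname{adj}Q$ for a well-defined class $Q$. Put
$$v_{p,q}(x)=\langle x,p\rangle q-\langle x,q\rangle p .$$

**Lemma 3.**

*(a) The map $(\Lambda,X)\mapsto Q$ is a bijection from isometry classes of pairs with $X$ special to the classes $Q$. The pair attached to $Q$ is*
$$\Lambda_Q=\mathbb Z^2+\tau Q\mathbb Z^2,\qquad \langle x,y\rangle=aN\,x^TQ^{-1}\bar y,\qquad X=\mathbb Z^2,$$
*and it has $w_N$ automorphisms.*

*(b) For fixed $\Lambda$, the map $X\mapsto(p\wedge q,\ v_{p,q}/a)$ is a bijection from special submodules to pairs $(\nu,v)$ with $\mathcal O\nu=\mathfrak n\det\Lambda$ and $v\in S(\mathfrak a,\nu)$. Under this bijection,*
$$\Phi(x,y)=E(p,x)E(q,y)-E(p,y)E(q,x).\tag{5}$$

*Proof.* (a) The elementary divisors of $Q$ are $1$ and $N$. By (4), a matrix in $GL_2(\mathbb Z)$ carries $\Lambda_Q$ to $(\mathfrak a\mathcal N)^{-1}\oplus\mathfrak a^{-1}$. So $\Lambda_Q$ is an $\mathcal O$-module with determinant $\mathfrak n^{-1}$.

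The standard basis and the columns of $\tau Q$ form a symplectic basis for $E$. Hence $\Lambda_Q$ is self-dual for $E$. Since $(\delta)$ is the different, it is also self-dual for $\langle\,,\rangle$. The two halves of this basis have Gram matrices $a\operatorname{adj}Q$ and $\frac{b^2-D}{4aN}Q$. So all four vectors have even norm, and $\mathbb Z^2$ is special.

Conversely, let $X\subset\Lambda$ be special. Then $\mathfrak n\Lambda\subset\mathcal OX$, and taking duals gives $\bar{\mathfrak n}(\mathcal OX)^\vee\subset\Lambda$. We also have $\Lambda=\mathfrak n\Lambda+\bar{\mathfrak n}\Lambda$ and $\Lambda\subset(\mathcal OX)^\vee$. Therefore
$$\Lambda=\mathcal OX+\bar{\mathfrak n}(\mathcal OX)^\vee .$$
So every oriented isometry between special submodules extends uniquely to the lattices. This proves (a).

(b) The expressions $v_{p,q}$, $p\wedge q$ and the right side of (5) are $\mathbb Z$-bilinear and alternating in $p,q$. They define linear maps $\xi\mapsto v_\xi,\nu_\xi,\Phi_\xi$ on $\bigwedge^2_{\mathbb Z}\Lambda$. As $E$ is unimodular, $\xi\mapsto\Phi_\xi$ is an isomorphism onto the integral alternating forms. Substituting $E(x,y)=(\langle x,y\rangle-\langle y,x\rangle)/\delta$ gives
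$$D\,\Phi_\xi(x,y)=\operatorname{Tr}\big(\langle\nu_\xi,x\wedge y\rangle-\langle v_\xi x,y\rangle\big).\tag{6}$$

The endomorphism $v_{p,q}$ is skew-Hermitian with trace $-\delta E(p,q)$. Let $\mathcal L$ be the kernel of $E:\bigwedge^2_{\mathbb Z}\Lambda\to\mathbb Z$. We obtain a map
$$\mathcal L\otimes\mathbb Q\longrightarrow(R^0_\Lambda\oplus\det\Lambda)\otimes\mathbb Q,\qquad \xi\mapsto(v_\xi,\nu_\xi).$$
It is injective by (6), and hence bijective, since both sides have dimension five. For $\beta\in\mathcal O$ we have $D\mid\operatorname{Tr}\beta$ if and only if $\delta\mid\beta$. So (2) says exactly that $(av,\nu)$ comes from $\mathcal L$.

If $p,q$ are independent and $E(p,q)=0$, they form a $K$-basis, in which $v_{p,q}=JG$. Hence the quadratic form $\det v_\xi-\langle\nu_\xi,\nu_\xi\rangle$ vanishes on decomposable $\xi\in\mathcal L$. These are the zeros of the Plücker form, which is non-degenerate and isotropic in five variables. The two forms are therefore proportional. The factor is non-zero, by the bijectivity just proved.

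Now let $v\in S(\mathfrak a,\nu)$. Then $(av,\nu)$ comes from a unique $\xi\in\mathcal L$, and $\xi$ is decomposable. It is primitive, because no rational prime divides $\mathfrak n$. So $\xi$ defines a unique oriented primitive $X$. The map $v$ has matrix $JG/a$, so $\frac{1+v}2$ preserves $\mathbb QX\cap\Lambda=X$. Thus $JG/a$ is integral and congruent to $I$ modulo 2, and $X$ is special.

Conversely, let $X$ be special. In the model (a) we have $v=v_{p,q}/a=QJ$. It acts on $\mathbb Z^2$ by $QJ$ and on $\tau Q\mathbb Z^2$ by $JQ$. Both matrices are congruent to $I$ modulo 2. Condition (2) follows from (6), so $v\in S(\mathfrak a,p\wedge q)$. ∎

### 3.4. The signs

Let $v\in S(\mathfrak a,\nu)$ correspond to $X$ and $Q$. The reduction of $X$ modulo 2 is a good plane. By our choice of frame, it differs from the plane spanned by $e_1,e_2$, so the two are complementary. By (5), $m$ is odd.

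Two elements of $S(\mathfrak a,\nu)$ differ by $2w$ with $w\in R^0_\Lambda$. Their values of $m$ differ by $\frac{2a}D\operatorname{Tr}\langle we_1,e_2\rangle$, which is divisible by 4 by Lemma 2(c). This justifies the normalization $m\equiv1\pmod 4$, which we now assume.

Lemma 3(a) gives a second symplectic basis $(e',f')$ of $\Lambda$. It consists of vectors of even norm, has period matrix $\tau Q$, and $e'_1,e'_2$ is an oriented basis of $X$. In both bases the norm modulo 2 is the standard split quadratic form. So the change of basis $\gamma$ lies in the theta group, and $\gamma Z=\tau Q$.

Let $(C\ \,C')$ be the bottom half of $\gamma$, so that $e'_i=\sum_j(C_{ij}f_j+C'_{ij}e_j)$. Put $U=(CZ+C')^T$ and $T=\operatorname{adj}(C)\,C'$. Then $\det U=\nu_0$, and (5) gives
$$m=\det C,\qquad m'=\det C',\qquad T=\begin{pmatrix}2r&s\\s&2t\end{pmatrix}.$$
The matrix $T=mC^{-1}(C'C^T)C^{-T}$ is even, because $C'C^T$ is even and $m$ is odd. So $F$ is integral, of discriminant $-mm'$.

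The minors of $(C\ \,C')$ are coprime, so $\gcd(g,m')=1$. From $4rt-s^2=mm'$ it follows that $m=g^2m_0$ with $m_0\in\mathbb Z$, and that $F/g$ is primitive at every prime dividing $m$. So $\rho$ exists.

The theta transformation law [Mu, II.5] takes the form
$$\vartheta_{\gamma Z}(z)=j(\gamma,Z)\,\vartheta_Z(Uz).\tag{7}$$
Here $j(\gamma,Z)$ is an eighth root of unity times a holomorphic square root of $\det(CZ+C')$. The usual exponential factor is absorbed by the prefactor in $\vartheta$. The use of Gauss sums to evaluate such multipliers is classical; see [St].

**Lemma 4.** $j(\gamma,Z)=\varepsilon(v)\sqrt{-\nu_0}$.

*Proof.* For $W$ in the Siegel half-space, the matrix $-i(W+T/m)$ is symmetric with positive definite real part. Its determinant is a positive number times $(1+i\lambda_1)(1+i\lambda_2)$ with $\lambda_1,\lambda_2$ real, so it avoids $(-\infty,0]$. Hence, with the principal square root,
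$$j(\gamma,W)=c\,\sqrt{\det(-i(W+T/m))}$$
for a constant $c$.

Take $W=-T/m+iuI$ and let $u\to0^+$. Then $\operatorname{Im}\gamma W=u^{-1}(CC^T)^{-1}$, so $\vartheta_{\gamma W}(0)\to1$. On the other hand,
$$\vartheta_W(0)=\sum_x\mathbf e(-F(x)/m)\,e^{-\pi u\,x^Tx}=\frac{\mu+o(1)}u,$$
where $\mu$ is the mean of the periodic function $\mathbf e(-F(x)/m)$. So $c=1/\mu$ by (7).

Modulo $m$, the form $F/g$ is equivalent to $\rho x_1^2+(4\rho)^{-1}m_0m'x_2^2$. For odd $q>0$ and $n$ prime to $q$, the mean of $\mathbf e(nx^2/q)$ is $(\frac nq)\iota_q\,q^{-1/2}$. Here $\iota_q=1$ or $i$ according as $q\equiv1$ or $3 \pmod 4$. With $\sigma=\operatorname{sgn}m$, this gives
$$\bar\mu=\Big(\frac{\sigma\rho}{g|m_0|}\Big)\Big(\frac{\rho m'}g\Big)\iota_{g|m_0|}\,\iota_g\,|m|^{-1/2}.$$
Put $\chi=(\frac\rho{|m_0|})(\frac{-m'}g)$, and note that $m_0\equiv1\pmod 4$.

- If $m>0$, then $\iota_{g|m_0|}\iota_g=(\frac{-1}g)$, so $c=\chi\sqrt m$.
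- If $m<0$, then $\iota_{g|m_0|}\iota_g=i$ and $(\frac{-1}{|m_0|})=-1$, so $c=-i\chi\sqrt{|m|}$.

Finally, $\det(-i(Z+T/m))=-\nu_0/m$. So $j=\chi\sqrt{-\nu_0}$ if $m>0$, and $j=-i\chi\sqrt{\nu_0}$ if $m<0$. In the second case $\nu_0\notin(-\infty,0]$, and $-i\sqrt{\nu_0}=\varepsilon_\infty\sqrt{-\nu_0}$. ∎

In particular, (3) does not depend on the choice of $\rho$.

### 3.5. End of the proof

In the basis $e_1,e_2$ we have $v=UQJU^{-1}$, so $UQU^T=\nu_0\,vJ^{-1}$. Differentiating (7) and using Lemma 4 gives
$$(-1)^k\big((\partial^TQ\partial)^k\vartheta_{\tau Q}\big)(0)=(-\nu_0)^{k+1/2}\,\varepsilon(v)\,P_{Z,k}(v).\tag{8}$$

By Lemma 3(a) and the orbit-stabilizer formula, we may replace $\frac1{w_N}\sum_Q$ in Lemma 1 by $\sum_\Lambda\frac1{|U(\Lambda)|}\sum_{X\text{ special}}$. Reversing the orientation of $X$ replaces $\nu$ by $-\nu$. It replaces $Q$ by a $GL_2(\mathbb Z)$-equivalent matrix, so the left side of (8) is unchanged. The only generators of $\mathfrak n\det\Lambda$ are $\pm\nu$. Hence, by Lemma 3(b), the sum over $X$ is twice the sum over $S(\mathfrak a,\nu)$. This proves the formula.

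For fixed $\mathfrak a$, Hopkins groups the points $\tau Q$ by $Sp_4(\mathbb Z)$-equivalence, that is, by the isometry class of $\Lambda_Q$. Within one class, (8) says that $\Theta_Q(\tau)=\varepsilon(v)\sqrt{-\nu_0}\,\vartheta_Z(0)$. The factor after $\varepsilon(v)$ does not depend on $Q$. This proves the last assertion of Theorem 1. ∎

## 4. Proof of Theorem 2

We use a parity argument, in the spirit of [RV] and [Pa]. Both $h(D)$ and $h(-N)$ are odd. Fix a prime $\mathfrak P$ of $\bar{\mathbb Q}$ above 2.

Choose the ideals $\mathfrak a$ with pairwise coprime norms. Then one $b$ serves for all of them, and $\tau_{\mathfrak a}=\tau_0/a$ with $\tau_0=\frac{-b+\delta}{2N}$. Fix one form $Q_0$.

By the $q$-expansion principle [Ka, §1.6], a modular function of level $M$ that is holomorphic on the upper half-plane and has integer Fourier coefficients is integral over $\mathbb Z[1/M,j]$. For odd $M$, its CM values are therefore $\mathfrak P$-integral. Since $\Theta_Q\equiv E_4\equiv1\pmod2$ as power series, this applies to
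$$\frac{\Theta_{Q_0}(\tau)^{12}-E_4(\tau)^3}{2\Delta(\tau)}\qquad\text{and}\qquad\frac{(\Theta_Q(\tau/a)-\Theta_{Q_0}(\tau))^{12}}{2^{12}\Delta(\tau)}.$$

As 2 splits in $K$, Deuring's theorem shows that $j(\tau_0)$ reduces to an ordinary invariant. The invariant $0$ is supersingular in characteristic 2, so $j(\tau_0)$ is a $\mathfrak P$-unit. The first function now shows that $\Theta_{Q_0}(\tau_0)^{12}/\Delta(\tau_0)$ is a $\mathfrak P$-unit. The second then gives $\Theta_Q(\tau_{\mathfrak a})/\Theta_{Q_0}(\tau_0)\equiv1\pmod{\mathfrak P}$. By Lemma 1,
$$\frac{w_N\sqrt N\,L(\psi,1)}{2\pi\,\Theta_{Q_0}(\tau_0)}\equiv h(-N)\sum_{\mathfrak a}\psi(\bar{\mathfrak a})\pmod{\mathfrak P}.\tag{9}$$

The residue field of $K$ at $\mathfrak P$ is $\mathbb F_2$. So $\psi \bmod\mathfrak P$ is trivial on principal ideals prime to $2N$, and it defines a character of the class group. Twist $\psi$ by the inverse of the Teichmüller lift of this character. The result is one of our $h(D)$ characters, say $\psi_0$, and $\psi_0\equiv1\pmod{\mathfrak P}$. For $\psi_0$ the right side of (9) is $h(-N)h(D)\equiv1$. Hence $L(\psi_0,1)\ne0$.

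Let $\Gamma$ be the group generated by $K^\times$ and the non-zero values of $\psi_0$. The number $\psi_0(\mathfrak b)$ generates $\mathfrak b$ over the algebraic integers. It follows that $[\Gamma:K^\times]=h(D)$ and that every root of unity in $\Gamma$ lies in $K$. In particular $1+i\notin\Gamma$.

Under these conditions, Kneser's theorem [Kn] gives $[K(\Gamma):K]=[\Gamma:K^\times]$. So $\psi_0$ has $h(D)$ conjugates over $K$, and these are all the characters $\psi$. By Shimura [Sh2, Theorem 1], non-vanishing at $s=1$ of the $L$-function of a weight two newform is preserved by Galois conjugation. This proves Theorem 2. ∎

The condition $-D\equiv 7 \pmod 8$ cannot be dropped: the table in [Ho] gives $L(\psi,1)=0$ for $D=-11$ and $N=163$.

## 5. Proof of Theorem 3

From now on $h(D)=1$ and $k=0$. We write $\mathrm N$ for the norm of an ideal.

### 5.1. Character sums over primes

Let $\mathcal A$ contain one generator of each squarefree ideal. Let $\chi_\alpha=(\frac\alpha\cdot)$ be the quadratic residue symbol, viewed as a Hecke character modulo $4\alpha$. Let $\Lambda_K$ be the von Mangoldt function of $K$. The next lemma is an analogue of an estimate of Jutila [Ju].

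**Lemma 5.** *Fix a Hecke character $\xi$ of infinity type $(z/|z|)^n$, with $n\in\mathbb Z$. Let $w_\alpha$ be smooth functions supported in $[1,2]$, with each derivative bounded uniformly in $\alpha$ and $X$. Then*
$$\sum_{\substack{\alpha\in\mathcal A,\ |\alpha|^2\le X^{3/5}\\ \xi\chi_\alpha\text{ non-principal}}}\frac1{|\alpha|}\Big|\sum_{\mathfrak b}\Lambda_K(\mathfrak b)\,\xi\chi_\alpha(\mathfrak b)\,w_\alpha(\mathrm N\mathfrak b/X)\Big|=o(X).$$

*Proof.* We first show that, for $|c_{\mathfrak b}|\le1$,
$$\sum_{\alpha\in\mathcal A,\ |\alpha|^2\le M}\Big|\sum_{\mathrm N\mathfrak b\le B}c_{\mathfrak b}\chi_\alpha(\mathfrak b)\Big|^2\ll M^\epsilon(M+B)B.\tag{10}$$
When $c_{\mathfrak b}$ is supported on squarefree ideals, the quadratic large sieve of Goldmakher and Louvel [GL, Theorem 1.1] bounds the left side by $(MB)^\epsilon(M+B)\sum|c_{\mathfrak b}|^2$. To apply it, split the $\alpha$ into finitely many classes at the primes above 2. On each class, $\chi_\alpha$ differs from their family by a fixed character.

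For $B\le M^3$, we obtain (10) by writing $\mathfrak b=\mathfrak b_1\mathfrak b_2^2$ with $\mathfrak b_1$ squarefree and using Minkowski's inequality in $\mathfrak b_2$.

For $B>M^3$, pass to the dual inequality, insert the weight $e^{-\mathrm N\mathfrak b/B}$, and expand the square. Each diagonal sum is $O(B)$. For $\alpha\ne\alpha'$, the character $\chi_\alpha\chi_{\alpha'}$ is non-principal, with modulus of norm $O(M^2)$. Its smoothed sum is $O(M^2)$ by the functional equation. So the large sieve constant is $O(B+M^3)=O(B)$, and (10) follows.

The terms of the lemma with $|\alpha|^2\le(\log X)^{10}$ contribute $o(X)$. Indeed, by the Siegel–Walfisz theorem for Hecke characters [Mi], each inner sum is $O_A(X(\log X)^{-A})$ for every $A$.

Split the other terms into dyadic ranges $|\alpha|^2\asymp M$. Apply Vaughan's identity [IK, §13.4] with both parameters equal to $X^{1/10}$.

In the type I sums the outer variable has norm at most $X^{1/5}$. The smooth inner sum is $O(M^{1/2}X^\epsilon)$, by a contour shift and the convexity bound. These sums contribute $O(MX^{1/5+\epsilon})=O(X^{4/5+\epsilon})$.

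The type II sum splits into $O(\log X)$ dyadic blocks. Their lengths satisfy $B_1B_2\asymp X$ and $B_i\gg X^{1/10}$, and their two coefficient sequences are $O(1)$ and $O(\log X)$. Separate the variables by Mellin inversion. By Cauchy–Schwarz and (10), each block contributes
$$\ll M^{-1/2+\epsilon}\sqrt{(M+B_1)(M+B_2)X}\,\log X\ll M^\epsilon\big(\sqrt{MX}+X^{19/20}+XM^{-1/2}\big)\log X.$$
Summing over the blocks and over dyadic $M$ between $(\log X)^{10}$ and $X^{3/5}$ gives $o(X)$. ∎

The lemma remains true when $\mathfrak b$ is restricted to primes of degree one, since the other terms contribute $O(X^{4/5+\epsilon})$ in total.

### 5.2. Proof of part (a)

We compute twisted first moments and apply Cauchy–Schwarz, as in [RS]. For $\alpha\in\mathcal A$ put $u_\alpha(\mathcal N)=\chi_\alpha(\mathcal N)\,\alpha/|\alpha|$. The functional equation gives
$$L(\psi_{\mathcal N},1)=A+W\bar A,\qquad A=\sum_{\mathfrak b}\frac{\psi_{\mathcal N}(\mathfrak b)}{\mathrm N\mathfrak b}\exp\Big(\frac{-2\pi\,\mathrm N\mathfrak b}{\sqrt{|D|N}}\Big),$$
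where $W=W(\mathcal N)$ is the root number.

Let $\lambda$ be the unramified Hecke character $(\alpha)\mapsto\alpha/\bar\alpha$, and put
$$V(x)=\sum_{\mathfrak c}\frac{\lambda(\mathfrak c)}{\mathrm N\mathfrak c}\exp\Big(\frac{-2\pi x\,(\mathrm N\mathfrak c)^2}{\sqrt{|D|}}\Big).$$
Its Mellin transform is $(2\pi/\sqrt{|D|})^{-s}\Gamma(s)L(\lambda,1+2s)$. Hence each $x^jV^{(j)}(x)$ is bounded, and $V(0^+)=L(\lambda,1)$. This value is non-zero, by Hecke's non-vanishing theorem on the line $\operatorname{Re}s=1$.

Write $\mathfrak b=(\alpha)\mathfrak c^2$ and discard exponentially small terms. For $N\in[X,2X]$ this gives
$$A=\sum_{\alpha\in\mathcal A,\ |\alpha|^2\le X^{3/5}}\frac{u_\alpha(\mathcal N)}{|\alpha|}V\big(|\alpha|^2/\sqrt N\big)+O(X^{-1}).\tag{11}$$

Next we describe $W$. Let $\mathcal N=(\varpi)$ with $\varpi=\frac{x+y\delta}2$. Then $\operatorname{Tr}(1/(\varpi\delta))=-y/N$. Hecke's Gauss-sum formula for the root number therefore gives
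$$W=c_0\Big(\frac yN\Big)\frac{\varpi}{|\varpi|}$$
with a constant $c_0$.

Since $4N=x^2-Dy^2$ and $N\equiv3\pmod4$, we have $y=y_1$ or $y=2y_1$ with $y_1$ odd. Quadratic reciprocity gives $(\frac{y_1}N)=(-1)^{(y_1-1)/2}$. So $(\frac yN)$ is an odd function of $\varpi\bmod8$. Consequently $W$, extended by zero to primes of norm $1 \bmod 4$, is a finite linear combination of Hecke characters modulo 8 with non-trivial infinity type.

Fix a non-zero smooth $w\ge0$ supported in $[1,2]$. Let $\mathbb E$ denote the average over the primes $\mathcal N$ above $\mathcal P$, with weights $w(N/X)\log N$. The total weight is $\asymp X$. The condition $N\equiv3\pmod 4$ is detected by $(1-\chi_{-1})/2$.

For $\alpha\ne\beta$ in $\mathcal A$, both characters $\chi_{\pm\beta}\chi_\alpha$ are non-principal. So, for fixed $\beta\in\mathcal A$, Lemma 5 and (11) give
$$\mathbb E(A\bar u_\beta)\to L(\lambda,1)/|\beta|,\qquad \mathbb E(W\bar A\bar u_\beta)\to0 .$$
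In the second limit no principal character occurs, because of the infinity type of $W$. Likewise, for fixed $\alpha$ and $\beta$, $\mathbb E(u_\alpha\bar u_\beta)$ tends to $1$ if $\alpha=\beta$ and to $0$ otherwise.

Let $\mathcal B\subset\mathcal A$ be finite. Cauchy–Schwarz against $\sum_{\beta\in\mathcal B}u_\beta/|\beta|$ yields
$$\liminf_{X\to\infty}\ \mathbb E\,|L(\psi_{\mathcal N},1)|^2\ \ge\ |L(\lambda,1)|^2\sum_{\beta\in\mathcal B}|\beta|^{-2}.$$
The series $\sum_{\beta\in\mathcal A}|\beta|^{-2}$ diverges, so (a) follows. ∎

### 5.3. Coefficients of cusp forms at primes

**Lemma 6.** *If $\varphi=\sum c(n)\mathbf e(nz)$ is a cusp form of weight $3/2$ on $\Gamma_1(4M)$, then*
$$\sum_{X\le p\le2X}|c(p)|^2\ll_\varphi X^{3/2}/\log X .$$

*Proof.* By decomposing $\varphi$, we may assume that it has a character $\chi$ on $\Gamma_0(4M)$. For squarefree $d$ prime to $2M$, put
$$\varphi_d(z)=\frac1d\sum_{r\bmod d}\varphi\Big(z+\frac rd\Big)=\sum_{d\mid n}c(n)\mathbf e(nz),\qquad F_d=y^{3/2}\varphi_d\bar\varphi .$$
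The form $\varphi_d$ has level $q=4Md^2$ and character $\chi$ [Sh1, Propositions 1.3 and 1.5]. So $F_d$ is $\Gamma_0(q)$-invariant. It is bounded uniformly in $d$. Let $\operatorname{av}$ denote the mean value over a fundamental domain.

*Step 1: $\operatorname{av}F_d=\frac1d\operatorname{av}F_1$.* Let $1<l\mid d$ and $\gcd(r,l)=1$. Choose $u$ and $t>0$ with $lt+4Mur=1$, and put
$$\gamma_1=\begin{pmatrix}l&-r\\4Mu&t\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}1&0\\4Mul&1\end{pmatrix}.$$
Then $\gamma_1(z+r/l)=l^2\cdot\gamma_2(z)$. The multiplier of $\gamma_2$ is 1, and that of $\gamma_1$ is $\chi(t)\iota_t^{-3}(\frac{4Mu}t)$.

The class of $t$ modulo $4M$ does not depend on $r$. Also $(\frac{4Mu}t)=(\frac{4Mu}l)=(\frac rl)$. Changing variables by $\gamma_2$, we get
$$\operatorname{av}\big(y^{3/2}\varphi(z+r/l)\overline{\varphi(z)}\big)=\Big(\frac rl\Big)C_l\operatorname{av}\big(y^{3/2}\varphi(l^2z)\overline{\varphi(z)}\big),$$
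with $C_l$ independent of $r$. The sum over $r$ vanishes, so only the term $l=1$ contributes to $\operatorname{av}F_d$.

*Step 2: Rankin–Selberg.* By unfolding,
$$I(s):=\int_0^\infty\!\!\int_0^1F_d\,y^{s-2}\,dx\,dy=\int_{\Gamma_0(q)\backslash\mathfrak H}F_d(z)\,\mathcal E_q(z,s)\,\frac{dx\,dy}{y^2}.$$
The Eisenstein series at infinity is given in terms of the level one series by
$$\mathcal E_q(z,s)=q^{-s}\prod_{p\mid q}(1-p^{-2s})^{-1}\sum_{l\mid q}\mu(l)\,l^{-s}\,\mathcal E_1(qz/l,s).$$
In the strip $3/4\le\operatorname{Re}s\le2$, the function $I$ has polynomial growth. Its only possible pole there is at $s=1$, with residue $\operatorname{av}F_d$. On $\operatorname{Re}s=3/4$, the $L^1$-norm of $\mathcal E_1(\cdot,s)$ is $O(|s|^{O(1)})$. Hence $I(s)\ll q^2|s|^{O(1)}$ on that line.

With $w$ as before, put
$$a_n=|c(n)|^2\int_0^\infty w(Xy)\,y^{1/2}e^{-4\pi ny}\,dy\ \ge0 .$$
Mellin inversion and Step 1 give a constant $C$, independent of $d$ and $X$, such that
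$$\sum_{d\mid n}a_n=\frac Cd+O(d^4X^{-1/4}).$$

*Step 3: the sieve.* Apply Selberg's upper bound sieve [IK, Chapter 6] to $(a_n)$, using the primes below $X^{1/100}$ that do not divide $2M$. The total remainder is $O(X^{-1/10})$. Hence $\sum_{p\ge X}a_p\ll1/\log X$. Finally, $a_n\gg X^{-3/2}|c(n)|^2$ for $n\le2X$. ∎

### 5.4. Proof of part (b)

Suppose that $c$ and $\gamma$ exist. By subconvexity for Hecke characters [MV, Theorem 1.1], $H(N)\ll N^{1/2-\kappa}$ for some $\kappa>0$. By Siegel's theorem, $h(-N)\gg N^{1/2-\epsilon}$.

Suppose first that $\gamma(N)\ne0$ for infinitely many $N\in\mathcal P$. Since $\mathcal P$ is defined by congruences, $\gamma$ is a non-zero constant on some reduced residue class whose primes all lie in $\mathcal P$. For large primes in that class, $|c(N)|\gg N^{1/2-\epsilon}$. This contradicts Lemma 6.

Hence $|c(N)|=N^{1/4}|L(\psi_{\mathcal N},1)|$ for all large $N\in\mathcal P$. Lemma 6 then shows that the average in part (a) is bounded, which is a contradiction. ∎

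## References

- [CL] J. Coates, Y. Li, *Non-vanishing theorems for central L-values of some elliptic curves with complex multiplication*, arXiv:1811.07595.
- [GL] L. Goldmakher, B. Louvel, *A quadratic large sieve inequality over number fields*, arXiv:1112.1642.
- [He] E. Hecke, *Theorie der Eisensteinschen Reihen höherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik*, Abh. Math. Sem. Hamburg 5 (1927).
- [Ho] K. Hopkins, *Split-CM points and central values of Hecke L-series*, arXiv:1005.1240.
- [IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS, 2004.
- [Ju] M. Jutila, *On the mean value of L(1/2, χ) for real characters*, Analysis 1 (1981).
- [Ka] N. Katz, *p-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350 (1973).
- [KL] Y. Kezuka, Y.-X. Li, *Non-vanishing of central L-values of the Gross family of elliptic curves*, arXiv:2305.08689.
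- [Kn] M. Kneser, *Lineare Abhängigkeit von Wurzeln*, Acta Arith. 26 (1975).
- [Mi] T. Mitsui, *Generalized prime number theorem*, Japan. J. Math. 26 (1956).
- [Mu] D. Mumford, *Tata Lectures on Theta I*, Birkhäuser, 1983.
- [MV] P. Michel, A. Venkatesh, *The subconvexity problem for GL₂*, Publ. Math. IHÉS 111 (2010).
- [Pa] A. Pacetti, *A formula for the central value of certain Hecke L-functions*, J. Number Theory 113 (2005).
- [Ro] D. Rohrlich, *The non-vanishing of certain Hecke L-functions at the center of the critical strip*, Duke Math. J. 47 (1980).
- [RS] Z. Rudnick, K. Soundararajan, *Lower bounds for moments of L-functions*, Proc. Natl. Acad. Sci. USA 102 (2005).
- [RV] F. Rodriguez Villegas, *On the square root of special values of certain L-series*, Invent. Math. 106 (1991).
- [Sh1] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
- [Sh2] G. Shimura, *On the periods of modular forms*, Math. Ann. 229 (1977).
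- [St] H. Stark, *On the transformation formula for the symplectic theta function and applications*, J. Fac. Sci. Univ. Tokyo 29 (1982).
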